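\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[top=3.5cm, textheight=46\baselineskip]{geometry}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\def\m{{\mathfrak m}} \def\P{{\mathbb P}} \def\C{{\mathbb C}}
\def\cO{{\mathcal O}} \def\cF{{\mathcal F}} \def\cL{{\mathcal L}}
\def\cY{{\mathcal Y}}
\def\wt#1{\widetilde{#1}} \def\wh#1{\widehat{#1}}
\def\vp{\varphi} \def\al{\alpha} \def\lra{\longrightarrow}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{MT}{Main Theorem}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}
\title[Cohen-Macaulay singularities with exceptional $\P^1$]%
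{Cohen-Macaulay 3-fold singularities with $\P^1$ as exceptional set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Gorenstein 3-fold singularity which is resolved by one smooth rational
curve $C$ has a rational double point as general hyperplane section, and its
length is at most 6. We determine what becomes of these theorems of Reid and
Katz--Morrison if the singularity is only Cohen-Macaulay, or equivalently
rational. There are eight series with rational hyperplane section, all of
length at most 6, and three further types, related to the simple elliptic
singularities. These types occur with arbitrarily large length, for every
positive value of $K\cdot C$. They include 3-folds which cannot be obtained
by smoothing a partial resolution of a normal surface singularity.
\end{abstract}

\maketitle

\section*{Introduction}
Let $\pi\colon (Y,C)\to(X,0)$ be the contraction of a smooth rational curve
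in a smooth 3-fold. The resolution is as simple as it can be, and one would
like to know which singularities $X$ arise. The usual method is to cut $X$
with a general hyperplane. This gives a surface singularity $H$ and a
modification $S=\pi^{-1}(H)\to H$, and $Y$ is the total space of a smoothing
of $S$. The basic numerical invariants are $k=K_Y\cdot C\geq0$ and Koll\'ar's
length $\ell$, the multiplicity of the fibre $\pi^{-1}(0)$ along $C$.

The method succeeds completely in the Gorenstein case $k=0$. Reid
\cite{Reid} proved that $H$ is a rational double point and that $S$ is a
partial resolution. Pinkham \cite{Pin} constructed exceptional curves by
smoothing such partial resolutions. Katz and Morrison \cite{KM} showed that
there are exactly six possibilities for $S\to H$, one for each $\ell\leq6$;
a short proof is due to Kawamata \cite{Kaw}. Recently Brown and Wemyss
\cite{BW} obtained the analytic classification.

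For $k>0$ the normal bundle is restricted by inequalities of Nakayama and
Ando \cite{Nak,And}. Stevens \cite{St} extended Pinkham's construction to
partial resolutions of other normal surface singularities, and obtained both
Cohen-Macaulay and non Cohen-Macaulay examples. This leaves open which
hyperplane sections occur, and whether the construction gives all
contractions. We consider these questions for Cohen-Macaulay singularities.
As they are rational, one might expect the same answers as for $k=0$. This
is true for small length, but not in general.

\begin{MT}
Suppose that $X$ is Cohen-Macaulay.
\begin{enumerate}
\item If $H$ is rational, then $\ell\leq6$ and $S\to H$ belongs to one of the
eight series of partial resolutions in Table \ref{tab}. Otherwise
$\ell\geq5$, and $X$ is of one of three elliptic types $\wt E_6$, $\wt E_7$,
$\wt E_8$.
\item For every $k\geq1$ all eight series occur. The type $\wt E_8$ occurs
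exactly for $k\geq1$, $\ell\geq5$, and the types $\wt E_6$, $\wt E_7$ exactly
for $k\geq1$, $\ell\geq6$.
\item If $\ell\leq k+6$, then $S$ is normal. For every $k\geq1$ there is an
$X$ with $\ell=k+7$ for which the preimage of every hyperplane section is
singular along $C$. Its general hyperplane section has $p_g\geq k+1$.
\end{enumerate}
\end{MT}

For an elliptic type there is a point of $C$ where all functions on $Y$
vanishing on $C$ have at least the weight of the corresponding simple
elliptic singularity. By (2), rational singularities of every length, and of
unbounded multiplicity, exist already for $K_Y\cdot C=1$. By (3), the
construction of Pinkham and Stevens gives all Cohen-Macaulay contractions
with $\ell\leq k+6$, and this bound is sharp. We do not list all hyperplane
sections within the elliptic types.

We do not start from $S$, about which nothing is known in advance. Instead we
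build up the fibre of $\pi$ from $C$, as in Laufer's computation of the
fundamental cycle \cite{Lau}. Filtrations of this kind are a standard tool
for exceptional curves \cite{Reid,Mori,Jim}, and the first thickenings are
quasi-primitive in the sense of B\u anic\u a and Forster \cite{BF}. They mark
points on $C$, and the type of $X$ depends on which of the first three marked
points coincide. Large length comes from a line on the cone over an elliptic
curve, no multiple of which is Cartier. This configuration goes back to Rees
\cite{Rees}.

The first section sets up computation sequences on 3-folds. Section 2
contains the local computations, and Section 3 the classification. In the
last section we construct the contractions.

\section{Invariants of small contractions}
\subsection{The length}
We work over $\C$. The germ $X$ is normal, with maximal ideal $\m$, and we
use a small Stein representative. The fibres of $\pi$ have dimension at most
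one, so $H^2(Y,\cF)=0$ for every coherent sheaf $\cF$. One has
$H^1(Y,\cO_Y)\cong H^2_{\{0\}}(X,\cO_X)$, see \cite[1.2]{St}. Therefore $X$
is Cohen-Macaulay if and only if $H^1(Y,\cO_Y)=0$, that is, if and only if it
is rational.

Let $I$ be the ideal sheaf of $C$, and write $\cO(a)$ for the line bundle of
degree $a$ on $C$. The conormal bundle $I/I^2$ has degree $k+2$. As $C$ does
not move, $\chi(N_{C/Y})=-k$ is not positive.

\begin{definition}[{\cite[Lecture 16]{CKM}}]
The \textit{length} $\ell$ is the length of $\cO_Y/\m\cO_Y$ at the generic
point of $C$.
\end{definition}

Let $f$ be a general linear combination of generators of $\m$. It defines
$H\subset X$ and $S\subset Y$. By Bertini's theorem
$S\setminus C=H\setminus 0$ is smooth. So $S$ is reduced, and it is normal
unless $f\in I^2$.

\subsection{Computation sequences}
In the next definition and lemma $C$ is any smooth rational curve in a smooth
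3-fold $Y$. We write $\wh Y$ for the formal completion along $C$.

\begin{definition}
A \textit{computation sequence} is a chain of ideals
$I=J_1\supset J_2\supset\dots\supset J_m$ with $J_i/J_{i+1}\cong\cO(-1)$ for
all $i<m$. Let $V_i$ be the vector bundle $(J_i/IJ_i)/\text{torsion}$ on $C$.
The sequence is \textit{complete} if $V_m$ is generated by global sections.
\end{definition}

For every computation sequence $I^m\subset J_m$ and $H^0(\cO_Y/J_m)=\C$, and
$\cO_Y/J_m$ has no embedded points.

\begin{lemma}\label{formal}
Suppose that there is a complete sequence, with last term $J$. Let $\cF$ be a
coherent sheaf such that $\cF/I\cF$ is generated by global sections. Then
$H^1(\wh Y,\wh\cF)=0$, and $H^0(\wh Y,\wh\cF)\to H^0(\cF/I\cF)$ is
surjective. This applies in particular to $\cO_Y$ and to $J$.
\end{lemma}

\begin{proof}
The sheaf $J/IJ$ is the sum of $V_m$ and a torsion sheaf, so it is globally
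generated. Put $J_0=\cO_Y$ and filter $\cF$ by the sheaves $J_iJ^n\cF$, with
$0\leq i<m$ and $n\geq0$. This filtration defines the $I$-adic topology. Its
successive quotients are quotients of
\[
(J_i/J_{i+1})\otimes(J/IJ)^{\otimes n}\otimes(\cF/I\cF)\;,
\]
and therefore have no $H^1$. The first of them is $\cF/I\cF$. Both statements
follow by passing to the limit.
\end{proof}

We return to the contraction $\pi$.

\begin{proposition}\label{criterion}
The singularity $X$ is Cohen-Macaulay if and only if there is a complete
computation sequence. In that case a sequence $J_1\supset\dots\supset J_m$ is
complete if and only if $m=\ell$, and then $J_m=\m\cO_Y$.
\end{proposition}

\begin{proof}
For every sequence $(\pi_*J_m)_0=\m$, because $H^0(\cO_Y/J_m)=\C$. So
$\m\cO_Y\subset J_m$ and $m\leq\ell$. If the sequence is complete, then Lemma
\ref{formal} and the theorem on formal functions show that $H^1(\cO_Y)=0$,
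and that $\m$ generates $J_m/IJ_m$. Hence $J_m=\m\cO_Y$ and $m=\ell$.

Conversely, let $H^1(\cO_Y)=0$. Then $H^1(J_m)=0$ for every sequence, and
therefore $H^1(V_m)=0$. If the sequence is not complete, then $V_m$ has a
summand $\cO(-1)$, and the kernel of $J_m\to\cO(-1)$ prolongs the sequence.
This process stops, as $m\leq\ell$.
\end{proof}

\begin{corollary}\label{mult}
If $X$ is Cohen-Macaulay, then its multiplicity is at least $k\ell+2$.
\end{corollary}

\begin{proof}
By Lemma \ref{formal} we have $H^1(J_\ell\,\omega_Y)=0$. So
$\omega_X/\m\omega_X$ maps onto $H^0(\omega_Y/J_\ell\,\omega_Y)$, which has
dimension $(k+1)+(\ell-1)k$. The multiplicity of a singular Cohen-Macaulay
ring exceeds the number of generators of its dualising module.
\end{proof}

\subsection{The geometric genus of the hyperplane section}

\begin{lemma}\label{genus}
Let $X$ be Cohen-Macaulay. If $S$ is normal, then
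$p_g(H)=\sum_{p\in C}p_g(S,p)$. Otherwise $p_g(H)\geq k+1$. In particular,
$H$ is rational if and only if $S$ has at most rational double points.
\end{lemma}

\begin{proof}
The singularity $H$ is isolated and Cohen-Macaulay, so it is normal. Let
$\rho\colon\wt S\to S$ be a resolution. We have $H^1(\cO_S)=0$, and for normal
$S$ the formula follows from the Leray spectral sequence.

Let $S$ be singular along $C$. For $\sigma\in H^0(\omega_Y)$ the residue of
$\sigma/f$ is a holomorphic 2-form on $H\setminus0$. If it extends to
$\wt S$, then $\sigma$ vanishes on $C$, because $\rho_*\omega_{\wt S}$ is
contained in the product of $\omega_S$ with the conductor. By Lemma
\ref{formal} the map $H^0(\omega_Y)\to H^0(\omega_Y|_C)\cong\C^{k+1}$ is
surjective. The inequality now follows from Laufer's formula \cite{Lau}
\[
p_g(H)=\dim H^0(H\setminus0,\Omega^2)/H^0(\wt S,\Omega^2)\;.\qedhere
\]
\end{proof}

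\section{Computations}
In this section $X$ is Cohen-Macaulay with $\ell\geq2$, and we fix a complete
sequence $J_1\supset\dots\supset J_\ell$. Then
$I/I^2\cong\cO(-1)\oplus\cO(k+3)$. For $m\geq2$ let $P_m$ be the image of
$J_m$ in $I/I^2$, so that
\[
\cO(k+3)=P_2\supset P_3\supset\cdots\;.
\]
Suppose that $P_m\neq0$. At a general point of $C$ there are then generators
$u$, $v$ of $I$ with $J_i=(v,u^i)$ for $i\leq m$. So $V_m$ has rank two, and
there is an exact sequence
\begin{equation}\label{LVP}
0\lra L_m\lra V_m\lra P_m\lra0\;,
\end{equation}
where the line bundle $L_m$ is generically generated by $u^m$.
Multiplication induces nonzero maps
\begin{equation}\label{products}
(J_1/J_2)\otimes(J_{m-1}/J_m)\lra L_m\;,\qquad
(J_1/J_2)^{\otimes m}\lra L_m\;.
\end{equation}
They are well defined because this is so at a general point and $L_m$ has no
torsion.

\begin{lemma}\label{step}
Let $m<\ell$, and let $P_m$ be a line bundle of nonnegative degree. Then
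either $L_m\cong\cO(-1)$ and $P_{m+1}=P_m$, or $L_m\cong\cO(-2)$ and
$P_{m+1}=P_m(-p_m)$ for a point $p_m\in C$.
\end{lemma}

\begin{proof}
The surjection $V_m\to J_m/J_{m+1}\cong\cO(-1)$ cannot factor through $P_m$.
So it restricts to a nonzero map $L_m\to\cO(-1)$, whose cokernel is
$P_m/P_{m+1}$. The first map in \eqref{products} gives $\deg L_m\geq-2$.
\end{proof}

We call the $p_m$ the \textit{marked points}. In the first case of the lemma
$p_m$ is not defined.

\begin{corollary}\label{normal}
If $\ell\leq k+6$, then $S$ is normal.
\end{corollary}

\begin{proof}
By induction $P_m$ is a line bundle of degree at least $k+5-m$ for
$m\leq\ell$. So $\m\cO_Y=J_\ell$ is not contained in $I^2$. This last
statement also holds for $\ell=1$.
\end{proof}

We compute the degree of $L_m$ from local contributions. At a point $p\in C$
we use coordinates $(t,u,v)$ with $I=(u,v)$ and $J_2=(v,u^2)$. Let $F$ be a
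function in $(v,u^2)$ which is not in $I^2$. The equation $F=0$ has a unique
formal solution
\[
v=\sum_{i\geq2}a_i(t)u^i
\]
with meromorphic coefficients. Substituting it in a function $h(t,u,v)$ gives
the \textit{expansion} of $h$ on $F=0$.

\begin{definition}
The number $d_i(F)$ is the largest $d$ such that some $h\in\cO_{Y,p}$ has
expansion $t^{-d}u^i+O(u^{i+1})$. A \textit{leading element} of $J_m$ at $p$
is a function $F\in J_m$ which generates the line bundle $P_m$ at $p$.
\end{definition}

Let $F$ be a leading element of $J_m$. For $i\leq m$ the ideal $J_i$ consists
of the functions whose expansion is divisible by $u^i$. Indeed, both ideals
are $I$-primary, contain $F$, and have generic colength $i$. Taking the
coefficient of $u^m$ identifies $L_m\cong V_m/\cO_CF$ near $p$ with
$t^{-d_m(F)}\cO_C$. Choosing a leading element $F_p$ at each point, we obtain
from the second map in \eqref{products} that
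\begin{equation}\label{degree}
\deg L_m=-m+\sum_{p\in C}d_m(F_p)\;.
\end{equation}

Give the variables $(t,u,v)$ positive integral weights $(1,\al,\beta)$. The
weight of a function is the lowest weight of a monomial occurring in it.

\begin{lemma}\label{weights}
Suppose that the initial form $F_0$ of $F$ is irreducible and contains a
monomial $t^cv$. Let $\Gamma\subset\P(1,\al,\beta)$ be the curve $F_0=0$, and
let $n_i$ be the lowest degree of a form which vanishes on $\Gamma$ to order
exactly $i$ at the smooth point $o=(1:0:0)$. If $n_0\leq n_1\leq\cdots$, then
$d_i(F)=\al i-n_i$.
\end{lemma}

\begin{proof}
Put $u=t^\al\xi$ and $v=t^\beta\eta$. After division by a power of $t$ the
equation $F=0$ gives $\eta$ as a holomorphic function of $(t,\xi)$. Here
$\xi$ is a coordinate on $\Gamma$ at $o$. Modulo $F$, a function
$h\notin(F)$ has a representative whose initial form is not divisible by
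$F_0$. If this form has degree $n$ and restriction $h_\Gamma\neq0$ to
$\Gamma$, then $h$ has expansion $t^n(h_\Gamma(\xi)+O(t))$. Suppose that this
expansion equals $t^r\xi^i+O(\xi^{i+1})$. Then $r\geq n$, and $h_\Gamma$ has
order $j\geq i$. So $r\geq n_j\geq n_i$.

Conversely, take forms $h_j$ of degree $n_j$ and order $j$, for $j\leq i$.
Modulo $t$, the coefficients of $1,\xi,\dots,\xi^i$ in the expansions of the
$t^{-n_j}h_j$ form an invertible triangular matrix. Therefore some
combination of the $t^{-n_j}h_j$ with coefficients in $\C\{t\}$ has expansion
$\xi^i+O(\xi^{i+1})$. Its product with $t^{n_i}$ is holomorphic.
\end{proof}

\begin{example}\label{afour}
Take weights $(1,2,3)$ and
\begin{equation}\label{quintic}
F_0=t(tv-u^2)-uv\;.
\end{equation}
The curve $\Gamma$ is given by $\eta=\xi^2/(1-\xi)$. The forms of degree $n$
restrict to the span of $1$, the $\xi^i$ with $2i\leq n$ and the $\eta^j$
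with $3j\leq n$. These are all rational functions with poles of order at most
$\lfloor n/2\rfloor$ at $\xi=\infty$ and $\lfloor n/3\rfloor$ at $\xi=1$, and
no others. Their orders at $o$ are
$0,\dots,\lfloor n/2\rfloor+\lfloor n/3\rfloor$. So the $n_i$ do not
decrease, $(n_1,\dots,n_5)=(2,3,4,6,6)$, and every $F$ with initial form
$F_0$ has
\[
(d_1,\dots,d_5)=(0,1,2,2,4)\;.
\]
With $x=t^2-u$ and $y=v+2t^3-tx$ one has $F_0=xy-t^5$. So $F=0$ is an
$A_4$-singularity. Its weighted blow up has an $A_1$ and an $A_2$ on the
exceptional curve $\Gamma$, and $C$ meets $\Gamma$ in $o$. On the minimal
resolution $C$ therefore meets the second curve of the chain. Following
\cite{St2} we write $A_4^2$ for this configuration. The symbol $A_n$ means
that $C$ meets an end curve.
\end{example}

\begin{example}\label{cone}
Let $\Gamma$ be an elliptic curve and $\cL$ a line bundle of degree
$e\in\{1,2,3\}$. Choose $o\in\Gamma$ such that $\cL(-e\,o)$ has infinite
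order. By Riemann-Roch the sections of $\cL^n$, $n\geq1$, vanish at $o$
exactly to the orders $0,\dots,en-1$. The ring $\bigoplus H^0(\cL^n)$ is a
simple elliptic singularity $\C[t,u,v]/(F)$ of type $\wt E_{9-e}$. For
$e=1,2,3$ the weights are $(1,2,3)$, $(1,1,2)$, $(1,1,1)$, and $F$ has degree
$6$, $4$, $3$. We choose $t$, $u$, $v$ of order $0$, $1$ and at least $2$ at
$o$. Then we can assume $F\equiv t^cv$ modulo $(u,v)^2$, where $c=3,2,2$
respectively. For $i\geq1$ we find $n_i=1+\lfloor i/e\rfloor$, so
\[
d_i(F)=i-1\quad(e=1)\;,\qquad d_i(F)=i-1-\lfloor i/e\rfloor\quad(e=2,3)\;.
\]
\end{example}

\begin{lemma}\label{local}
Let $P_m$ be a line bundle of nonnegative degree, and let $F$ be a leading
element of $J_m$ at $p$. In suitable coordinates the following holds.
\begin{enumerate}
\item If $p$ is none of the $p_i$, $i<m$, then $F=v$, $J_m=(v,u^m)$ and
$d_i(F)=0$.
\item If $p=p_a$ for exactly one $a<m$, then $F=tv-u^a$,
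$d_i(F)=\lfloor i/a\rfloor$ and
\[
J_m=(F)+(u^iv^j\mid i+aj\geq m)\;.
\]
\item If $m\geq4$ and $p=p_2=p_3$, then $J_4$ is generated by one function
with initial form \eqref{quintic}, and by elements of $I^2$ of weight at
least $6$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (1) the function $F$ generates $P_2$, and we can take it as the
coordinate $v$.

In case (2) we have $F\equiv\lambda(t)v$ modulo $I^2$, where $\lambda$ has a
simple zero. So $F|_{u=0}$ is a Morse function, divisible by $v$. The Morse
lemma with parameter $u$ gives new coordinates with $F=tv-c(u)$, in which
still $I=(u,v)$. As $P_2$ is a subbundle containing $tv$, still $v\in J_2$.
We have $c\neq0$, because $v\notin J_m$. We may therefore take $c=u^r$ with
$r\geq2$. Modulo $F$ every function is a series in the monomials $u^iv^j$
with $i<r$, with coefficients in $\C\{t\}$. The expansion of $u^iv^j$ is
$t^{-j}u^{i+rj}$. This gives the formulas for the $d_i$ and for
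$J_1,\dots,J_m$, with $r$ in place of $a$. They show that $P_i$ is generated
by $v$ for $i\leq r$ and by $tv$ for $i>r$. So $r=a$.

For (3) we apply (2) to $J_3$, and find $J_3=(tv-u^2,uv,v^2)$. The first two
generators form a basis of $V_3$, and $uv$ generates $L_3$. The class of
$v^2$ in $J_3/IJ_3$ is torsion, as $tv^2=v(tv-u^2)+u\cdot uv$. The map
$L_3\to\cO(-1)$ has a simple zero at $p$, so
\[
J_4=\bigl(\lambda(t)(tv-u^2)-uv,\;v^2\bigr)+IJ_3\;,
\]
where $\lambda$ has a simple zero. After rescaling $t$ and $v$ the initial
form of the first generator is a multiple of \eqref{quintic}. The other
generators lie in $I^2$ and have weight at least 6.
\end{proof}

\section{The general hyperplane section}

\begin{definition}
A Cohen-Macaulay singularity $X$ is of \textit{elliptic type} if it satisfies
one of the following conditions, all marked points involved being defined. To
each type we attach a system of weights, with sum $N$.
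\[
\begin{array}{c@{\qquad}c@{\qquad}c@{\qquad}c}
\text{type}&\text{condition}&\text{weights}&N\\[2pt]
\wt E_6& p_2=p_5\neq p_3&(1,1,1)&3\\
\wt E_7& p_3=p_5\neq p_2&(1,1,2)&4\\
\wt E_8& p_2=p_3=p_4&(1,2,3)&6
\end{array}
\]
\end{definition}

The point $p_m$ can only exist for $m<\ell$. So type $\wt E_8$ requires
$\ell\geq5$, and the other two require $\ell\geq6$.

\begin{table}[ht]
\caption{Rational general hyperplane sections}\label{tab}
\[
\begin{array}{c@{\qquad}l@{\qquad}c}
\ell&\text{singularities of }S&H\text{ for }k=0\\ \hline
1&\text{none}&A_1\\
2&(k+3)A_1&D_4\\
3&A_1+(k+2)A_2&E_6\\
4&A_1+A_2+(k+1)A_3&E_7\\
4&A_4^2+(k+1)A_3&\text{only }k\geq1\\
5&A_1+A_2+(k+1)A_4&\text{only }k\geq1\\
5&A_4^2+A_3+kA_4&E_8\\
6&A_1+A_2+A_4+kA_5&E_8
\end{array}
\]
\end{table}

\begin{theorem}\label{class}
Let $X$ be Cohen-Macaulay.
\begin{enumerate}
\item If $X$ is not of elliptic type, then $H$ is rational, and $\ell$ and
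the singularities of $S$ are as in Table \ref{tab}. On the minimal resolution
of $S$ the curve $C$ has self-intersection $-k-2$.
\item If $X$ is of elliptic type, then $H$ is not rational. In suitable
coordinates at the multiply marked point, all elements of $\m\cO_Y$ have
weight at least $N$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\ell=1$, then $\m$ generates the rank two bundle $I/I^2$. The general
$f$ gives a section without zeros, and $S$ is smooth.

Let $\ell\geq2$. We run through the sequence, computing $\deg L_m$ from
\eqref{degree} and Lemma \ref{local}. By Lemma \ref{step} the sequence stops
at the latest when $L_m$ and $P_m$ both have nonnegative degree.

We have $\deg L_2=-2$. If $\ell\geq3$, then $p_2$ is defined,
$\deg P_3=k+2$ and $\deg L_3=-3+1=-2$. If $\ell\geq4$, then $p_3$ is defined
and $\deg P_4=k+1$. Now there are two cases.

\smallskip
\textit{The case $p_2\neq p_3$.} Here $\deg L_4=-4+2+1=-1$. If $\ell\geq5$,
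then $P_5=P_4$ and $\deg L_5=-5+2+1=-2$. If $\ell\geq6$, then $p_5$ is
defined and $\deg P_6=k$. If $p_5$ is different from $p_2$ and $p_3$, then
$\deg L_6=-6+3+2+1=0$, and $\ell=6$.

Otherwise $p_5=p_a$ with $a=2$ or $a=3$, and $X$ is of type $\wt E_6$ or
$\wt E_7$. At this point $J_5$ is generated by $F=tv-u^a$, of weight $N-1$,
and by the monomials $u^iv^j$ with $i+aj\geq5$. These lie in $I^2$ and have
weight at least $N$. An element of $J_6$ does not generate $P_5$ at $p_5$, so
its coefficient of $F$ is not a unit. It therefore has weight at least $N$.

\smallskip
\textit{The case $p_2=p_3$.} By Lemma \ref{local}(3) every leading element of
$J_4$ at $p_2$ has initial form \eqref{quintic}, up to a constant. Example
\ref{afour} gives $\deg L_4=-4+2=-2$. If $\ell\geq5$, then $p_4$ is defined
and $\deg P_5=k$. If $p_4\neq p_2$, then a leading element of $J_5$ at $p_2$
is also one of $J_4$. Hence $\deg L_5=-5+4+1=0$, and $\ell=5$.

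Otherwise $X$ is of type $\wt E_8$. In an element of $J_5$ the coefficient of
the generator of $J_4$ of weight 5 is not a unit. So all elements of $J_5$
have weight at least 6.

\smallskip
The equation of a smooth point or a rational double point has weight less
than the sum of the weights of the variables \cite[4.6]{YPG}. Together with
Lemma \ref{genus} this proves (2).

In the remaining cases $\m$ generates the bundles $V_\ell$ and $P_\ell$. So
the image of $f$ in $V_\ell$ has no zeros, and its image in $P_\ell$ has
$\deg P_\ell$ simple zeros, none of them marked. At such a zero
$J_\ell=(v,u^\ell)$ and $f=Av+Bu^\ell$, where $A|_C$ has a simple zero and
$B$ is a unit. This is an $A_{\ell-1}$, as in \cite{Kaw}. At all other points
$f$ is a leading element of $J_\ell$. So $S$ is smooth at an unmarked point,
has an $A_{a-1}$ at a point marked only as $p_a$, and an $A_4^2$ at
$p_2=p_3$. This gives the table, and $H$ is rational by Lemma \ref{genus}.

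In the fifth and sixth row the globally generated bundle $V_\ell$ has degree
$k-1$, so $k\geq1$. Finally $K_S\cdot C=k$, and the self-intersection follows
from the adjunction formula.
\end{proof}

\begin{remark}
At each step of the proof $\deg V_m\geq-1$, so $V_m$ has at most one quotient
$\cO(-1)$. The type of $X$ is therefore independent of the chosen sequence.
For $k=0$ the theorem, combined with Reid's result that $H$ is rational,
gives back the list of Katz and Morrison. The bound 6 in the table agrees
with a result of \cite{St2}: if a rational graph has only one curve which is
not a $(-2)$-curve, then its coefficient in the fundamental cycle is at most
6.
\end{remark}

\section{Constructing exceptional curves}
We now fix $k\geq1$ and put $b=k+3$. Let $T$ be the total space of $\cO(1)$
over $C=\P^1$. This is the complement of a point in $\P^2$, with $C$ as a
line. A class $\vp$ in the algebraic cohomology group
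\[
H^1(T,\cO_T(-b))=\bigoplus_{i\geq0}H^1(\P^1,\cO(-b-i))
\]
defines an affine line bundle $Y_\vp\to T$. Gluings of this form are used for
$k=0$ in \cite{BW}. Let $W_n=H^1(T,\cO_T(-b)(-nC))$ be the sum of the terms
with $i\geq n$.

For $\vp\in W_2$ the curve $C$ lifts uniquely to $Y_\vp$, with conormal
bundle $\cO(-1)\oplus\cO(b)$. In particular $K\cdot C=k$. Adding an element
of $W_{\ell+1}$ to $\vp$ does not change $\cO/I^{\ell+1}$. It therefore
preserves a complete sequence with $\ell$ terms, and the local form of its
ideals.

\begin{proposition}\label{contract}
Suppose that $(Y_\vp,C)$ has a complete computation sequence
$J_1\supset\dots\supset J_\ell$. Then there is a $\psi\in W_{\ell+1}$ such
that $C$ is exceptional in $Y=Y_{\vp+\psi}$. The resulting singularity is
Cohen-Macaulay of length $\ell$, with $\m\cO_Y=J_\ell$.
\end{proposition}

\begin{proof}
We first choose $\psi$ such that $C$ is the only complete rational curve in
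$Y$ of degree at most $\ell$ over $\P^1$.

For $1\leq j\leq\ell$ let $M_j$ be the variety of maps
$\gamma\colon\P^1\to T$ of degree $j$ which are birational onto a curve
different from $C$. It has dimension $3j+2$. The cokernel of
$\cO_T(-b)(-(\ell+1)C)\to\gamma_*\gamma^*\cO_T(-b)$ has finite support, and
coherent sheaves on $T$ have no $H^2$. Therefore
\[
\gamma^*\colon W_{\ell+1}\lra H^1(\P^1,\cO(-bj))\cong\C^{bj-1}
\]
is surjective. Surjectivity on a given finite dimensional subspace is an open
condition on $\gamma$. So one finite dimensional subspace
$W\subset W_{\ell+1}$ serves for all $\gamma$ and all $j\leq\ell$.

The pairs $(\gamma,\psi)\in M_j\times W$ with $\gamma^*(\vp+\psi)=0$ form a
variety of dimension $\dim W+3-kj$. The group $\mathrm{PGL}_2$ acts freely on
its fibres over $W$. As $k\geq1$, it does not dominate $W$. We take $\psi$
outside these images.

Let $\P^1\to Y$ be a nonconstant map of degree at most $\ell$. Its projection
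to $T$ is a finite cover followed by a map $\gamma$ which is birational onto
its image. Pull back under a finite cover is injective on $H^1$, by the trace
map. So $\gamma^*(\vp+\psi)=0$, and the image of $\gamma$ is $C$. Over $C$
the bundle $Y$ is the total space of $\cO(-b)$, in which $C$ is the only
complete curve. This proves the first claim.

Next we contract $C$ formally. By Lemma \ref{formal} the ideal $J_\ell$ is
generated by formal functions $f_1,\dots,f_r$. They define a proper adic
morphism $\wh Y\to\Spf A$, where $A=\C[[x_1,\dots,x_r]]$. The pull back of
$\cO(1)$ is ample on the closed fibre. By Grothendieck's existence theorem
\cite[5.4.5]{EGA}, $\wh Y$ is the completion of a projective $A$-scheme
$\cY$. This scheme is regular and connected, so $R=H^0(\cO_\cY)$ is a normal
local domain, finite over $A$. The map $\cY\to\Spec R$ has closed fibre
$V(J_\ell)$, and $H^1(\cO_\cY)=0$.

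We claim that all other fibres are finite. If not, there is a nonconstant arc
$\Spec\C[[\tau]]\to\Spec R$ with one-dimensional generic fibre. After a
finite base change this fibre contains a geometrically integral curve $D$.
From $H^1(\cO_\cY)=0$ we get $H^1(\cO_D)=0$, so $D$ is smooth of genus zero.
Its closure is flat over $\C[[\tau]]$, with special fibre inside $V(J_\ell)$,
so its degree is at most $\ell$. The completion of this family is a formal
family of subschemes of $Y$, and defines an arc in the Hilbert scheme of $Y$.
The generic point of this arc lies in the open set of smooth rational curves
of degree at most $\ell$, which consists of the single point $[C]$. So the
family is constant, equal to $C$, and all $f_i$ vanish on it. But then the
arc in $\Spec R$ is constant, a contradiction.

Thus $\cY\to\Spec R$ is an isomorphism outside the closed fibre, and
$\wh Y\to\Spf R$ is a formal modification. By Artin's theorem
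\cite[Theorem 3.1]{Art} every formal modification with source $\wh Y$ is the
completion of a modification of algebraic spaces with source $Y$. So $C$ is
exceptional. The last statement is Proposition \ref{criterion}.
\end{proof}

Complete sequences can be assembled from local pieces.

\begin{lemma}\label{glue}
Let $\ell\geq2$, and let $F_1,\dots,F_r$ be polynomials in $(t,u,v)$ with
$F_j\equiv t^{c_j}v$ modulo $(u,v)^2$. Suppose that
\[
\sum_jc_j=k+3\;,\qquad \sum_jd_i(F_j)=i-1\ \text{ for }0<i<\ell\;,\qquad
\sum_jd_\ell(F_j)\geq\ell\;.
\]
Let $q_1,\dots,q_r$ be distinct points of $C$. Then some $Y_\vp$ has a
complete sequence $J_1\supset\dots\supset J_\ell$ of the following form. At
$q_j$ the ideal $J_i$ consists of the functions whose expansion on $F_j=0$ is
divisible by $u^i$. At all other points $J_i=(v,u^i)$.
\end{lemma}

\begin{proof}
Away from the $q_j$ we take the total space of $\cO_T(-b)$, with linear fibre
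coordinate $z$. Let $\vp_j(t,u)$ be the expansion of $v$ on $F_j=0$,
truncated after $u^\ell$. Its coefficients are Laurent polynomials. Near
$q_j$ we use coordinates $(t,u)$ on $T$ with $t(q_j)=0$, and glue in a chart
with fibre coordinate $v=z+\vp_j$. This defines $Y_\vp$.

For $i\leq\ell+1$ let $J_i$ be the ideal of the closure of $\{z=u^i=0\}$. It
has the stated local form, and $J_i/J_{i+1}$ is a line bundle of degree
$-i+\sum_jd_i(F_j)$. So $J_1\supset\dots\supset J_\ell$ is a computation
sequence, and $\deg J_\ell/J_{\ell+1}\geq0$. The kernel of
$V_\ell\to J_\ell/J_{\ell+1}$ is a line bundle, isomorphic to the image of
$J_{\ell+1}$ in $I/I^2$. This image contains $\cO(b)(-\sum c_jq_j)$, because
$F_j\in J_{\ell+1}$ at $q_j$. Hence $V_\ell$ is an extension of two line
bundles of nonnegative degree, and the sequence is complete.
\end{proof}

\begin{theorem}\label{exist}
All entries of Table \ref{tab} occur. Type $\wt E_8$ occurs if and only if
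$k\geq1$ and $\ell\geq5$. The types $\wt E_6$ and $\wt E_7$ occur if and only
if $k\geq1$ and $\ell\geq6$. In each elliptic case there is an example with
$p_g(H)=1$.
\end{theorem}

\begin{proof}
For $k=0$ the six entries occur by \cite{Pin,KM}. Elliptic types do not occur
then, as $H$ is rational \cite[(1.1), (1.14)]{Reid}. Let $k\geq1$. For
$\ell=1$ we take the total space of $\cO(-1)\oplus\cO(-k-1)$.

For the other rows we apply Lemma \ref{glue} to the listed singularities. For
$A_{a-1}$ we use $tv-u^a$, with $c=1$ and $d_i=\lfloor i/a\rfloor$. For
$A_4^2$ we use \eqref{quintic}, with $c=2$. In every row $\sum c_j=k+3$, and
$\sum_jd_i(F_j)=i-1$ for $0<i<\ell$. From the second row on, the values of
$\sum_jd_\ell(F_j)-\ell$ are
\[
k+1,\quad k,\quad k,\quad k-1,\quad k-1,\quad k,\quad k\;.
\]
So Proposition \ref{contract} gives a Cohen-Macaulay singularity of length
$\ell$. At every point $J_\ell$ contains the equation of a smooth point or a
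rational double point, so the singularity is not of elliptic type. For
$\ell=4,5$ one has $p_2=p_3$ exactly if $A_4^2$ was used. We therefore obtain
the intended row.

For type $\wt E_{9-e}$ we take the polynomial $F$ of Example \ref{cone} at a
point $q$, and $tv-u^\ell$ at $k$ other points. If $e\geq2$ we add one point
$q'$ with $tv-u^e$. Then $\sum c_j=k+3$, and
\[
\sum_jd_i(F_j)=i-1+k\lfloor i/\ell\rfloor\qquad(i\geq1)\;.
\]
Lemma \ref{glue} and Proposition \ref{contract} give a Cohen-Macaulay
singularity of length $\ell$.

At $q$ the ideal $J_\ell$ is generated by $F$ and by forms of degree at least
$n_\ell=1+\lfloor\ell/e\rfloor$. Our bounds on $\ell$ give
$n_\ell\geq\deg F$. So the initial form of $f$ is a general member of a
linear system containing $F$, and $S$ has a simple elliptic singularity at
$q$. The proof of Theorem \ref{class} shows that the other singularities of
$S$ are an $A_{e-1}$ at $q'$ and points of type $A_{\ell-1}$. The number of
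the latter is $\deg P_\ell=k$. So $p_g(H)=1$, and $X$ is of elliptic type,
with $q$ as multiply marked point. For $e=1$ no other point is marked, so the
type is $\wt E_8$. For $e=2,3$ we have $p_e=q'\neq q$, so the type is
$\wt E_{9-e}$.
\end{proof}

\begin{example}
Take $k=1$ and $e=1$. The normal bundle of $C$ is $\cO(1)\oplus\cO(-4)$. The
minimal resolution of $H$ consists of an elliptic curve of self-intersection
$-1$, followed by a chain of $\ell$ rational $(-2)$-curves, of which $C$ is
the first. Every $\ell\geq5$ is possible. By Corollary \ref{mult} the
rational singularity $X$ has multiplicity at least $\ell+2$.
\end{example}

It remains to show that Corollary \ref{normal} is sharp. For this we replace
the elliptic curve by a nodal one, with $o$ at the node, and follow one of
the two branches.

\begin{theorem}\label{nonnormal}
For every $k\geq1$ there is a Cohen-Macaulay singularity with $\ell=k+7$ and
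$\m\cO_Y\subset I^2$. It has $p_g(H)\geq k+1$, and $(Y,C)$ is not the total
space of a 1-parameter deformation of a normal surface containing $C$.
\end{theorem}

\begin{proof}
The second sentence follows from the first and Lemma \ref{genus}. Put
$m=k+5\geq6$, so that $b=m-2$. By Proposition \ref{contract} it suffices to
find a $Y_\vp$ with a complete sequence ending in $J_{m+2}\subset I^2$.

Let $s=u/t+u^2/t^3+2u^3/t^5+\cdots$ be the small root of $s^2-ts+u=0$, and
put $z=v-us$. Then $z=0$ is one branch of the surface $g=0$, where
\[
g=v^2-tuv+u^3\;.
\]
We glue charts $U$ and $U'$, with coordinates $(t,u,v)$ and $(t',u',v')$, by
\[
t'=1/t\;,\qquad u'=u/t\;,\qquad v'=t^{m-2}z-t^{-4}u^m\;.
\]
To make this algebraic we drop the terms of order larger than $m+1$ in $u$.
This does not affect the computations below, which take place modulo
$I^{m+2}$.

Define polynomials $x_i$ and $c_i$ by the recursions
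\begin{align*}
x_1&=u\;,&x_2&=v\;,&x_{i+1}&=tx_i-ux_{i-1}\;,\\
c_1&=0\;,&c_2&=1\;,&c_{i+1}&=tc_i-uc_{i-1}\;.
\end{align*}
Then $c_i\equiv t^{i-2}$ modulo $u$ for $i\geq2$. The identities
\begin{equation}\label{ident}
x_i=us^{i-1}+c_iz\;,\qquad vx_i-ux_{i+1}=c_ig
\end{equation}
hold for $i=1,2$, and hence for all $i$. Modulo $g$ we have
$ux_i=tx_{i+1}-x_{i+2}$ and $vx_i=ux_{i+1}$. So $1,x_1,x_2,\dots$ span
$\C[t,u,v]/(g)$ over $\C[t]$. They form a basis, as $x_i$ has expansion
$t^{1-i}u^i+\cdots$ on $z=0$.

For $i\leq m$ put $J_i=(g,x_i,x_{i+1})$ on $U$ and $J_i=(v',u'^{\,i})$ on
$U'$. Modulo $g$ the first ideal is spanned by the $x_j$ with $j\geq i$. Both
ideals restrict to $(z,u^i)$ on the overlap. For $i<m$ the quotient
$J_i/J_{i+1}$ is generated by $x_i$ on $U$ and by $u'^{\,i}$ on $U'$, and in
it $x_i=tu'^{\,i}$. So we have a computation sequence. The bundle $P_m$ is
trivial, as it is generated by $t^{m-2}v$ on $U$ and by $v'$ on $U'$.

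By \eqref{ident} the class of $g$ in $J_m/IJ_m$ is torsion. So $V_m$ has the
basis $x_m$, $x_{m+1}$ on $U$. On $U'$ it has the basis $v'$, $w=u'^{\,m}$.
Again by \eqref{ident}, these are related by
\begin{equation}\label{trans}
x_m=v'+(t+t^{m-4})w\;,\qquad x_{m+1}=tv'+t^{m-3}w\;.
\end{equation}
Put $y=tx_m-x_{m+1}=t^2w$. Then
\[
x_m-t^{m-6}y=t\,(t'v'+w)\;,\qquad x_{m+1}-t^{m-5}y=t\,v'\;.
\]
The left hand sides form a basis on $U$, and $t'v'+w$, $v'$ form a basis on
$U'$. Therefore $V_m\cong\cO(-1)\oplus\cO(-1)$. We can prolong the sequence
by two steps, ending with the kernel $J_{m+2}$ of $J_m\to V_m$. It is equal
to $(g)+IJ_m$ on $U$ and to $(v'^{\,2},u'v',u'w)$ on $U'$. In particular
$J_{m+2}\subset I^2$.

We show that the rank three bundle $V_{m+2}$ is globally generated.
Multiplication $J_2\otimes J_m\to J_{m+2}$ induces a nonzero map
$P_2\otimes P_m\to V_{m+2}$, with image generated by $v'^{\,2}$ on $U'$. The
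saturation of the image is a line bundle of degree at least $b$. Let $Q$ be
the quotient by it. On $U'$ it has the basis $u'v'$, $u'w$. On $U$ the ideal
$vJ_m$ maps to zero in $Q$, and \eqref{ident} gives $ux_{m+1}=-t^{m-2}g$. So
$g$, $ux_m$ is a basis on $U$. Multiplying \eqref{trans} by $u=tu'$ we find
\[
-g=t'^{\,m-4}\,u'v'+u'w\;,\qquad
ux_m\equiv-t'^{\,m-6}\,u'v'\pmod g\;.
\]
Thus $g$ extends to a section of $Q$ without zeros, and the quotient is
$\cO(m-6)=\cO(k-1)$. So $V_{m+2}$ is filtered by three line bundles of
nonnegative degree, and the sequence is complete.
\end{proof}

Theorems \ref{class}, \ref{exist} and \ref{nonnormal}, together with
Corollary \ref{normal}, prove the Main Theorem.

\end{document}
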